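\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\bf(\arabic*)}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}

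\title[Dormant opers of higher type]{Dormant opers of higher type:\\ effective finiteness and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Pauly conjectured that, on a curve of genus $g\geq 2$ in characteristic $p>r(r-1)(r-2)(g-1)$, the dormant opers of rank $r$ with a given semi-stable quotient $Q$ form a non-empty finite scheme. We disprove this on every curve, and we prove a corrected finiteness statement for $p>r^{2r^2g}$. If $Q$ is semi-stable, these opers fall into finitely many S-equivalence classes. If $Q$ is stable, they are finite in number, and the Hitchin--Mochizuki morphism is finite and flat. We also show that no bound polynomial in $r$ and $g$ suffices for this last assertion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\geq2$ over an algebraically closed field $k$ of characteristic $p>0$, with canonical bundle $\omega$ and relative Frobenius morphism $F:X\to X_1$. Fix integers $q\geq1$ and $2\leq\ell<p$, put $r=\ell q$, and let $Q$ be a vector bundle on $X$ with
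\[
\rk(Q)=q,\qquad \deg(Q)=-q(\ell-1)(g-1).
\]
The scheme $\Quot^{r,0}(F_*Q)$ of subsheaves of $F_*Q$ of rank $r$ and degree $0$ has expected dimension $0$. Joshi and Pauly \cite[Section 7]{JP20} identified the dormant opers of rank $r$ and first quotient $Q$ with the points of an open subscheme $\Omega(Q)\subset\Quot^{r,0}(F_*Q)$. This leads to the following question.

\begin{problem}\label{pb1}
For which $Q$ and $p$ is $\Omega(Q)$ finite and non-empty?
\end{problem}

For $q=1$ this is answered in \cite{JP15}, after work of Mochizuki \cite{Mo} in rank two. Finiteness comes there from the properness of the Hitchin--Mochizuki morphism $\HM$, which sends an oper to the characteristic polynomial of its $p$-curvature. For any $q$ this morphism is defined on the affine space $\Op(Q)$ of all opers with first quotient $Q$, so one can also ask:

\begin{problem}\label{pb2}
For which $Q$ and $p$ is $\HM$ a finite morphism on $\Op(Q)$?
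\end{problem}

Conjecture 7.6 of \cite{JP20} predicts that $\Omega(Q)$ is finite and non-empty whenever $Q$ is semi-stable and $p>r(r-1)(r-2)(g-1)$. The evidence given for $q\geq2$ is \cite[Theorem 3.5]{JP20}, which asserts this for direct sums of distinct line bundles. We show that both statements fail, on every curve, for all $q\geq2$ and all $p>\ell$ (Theorem \ref{th:counter}). Automorphisms of $Q$ are not the only cause: for $q\geq3$ there are counterexamples with $Q$ simple.

Our main result (Theorem \ref{th:main}) is a corrected finiteness statement, valid for every curve and every semi-stable $Q$ as soon as
\[
p>r^{2r^2g}.
\]
It says that the bundles parameterized by $\Omega(Q)$ lie in finitely many S-equivalence classes. If $Q$ is stable, it says that $\HM$ is finite and flat, so that $\Omega(Q)$ itself is finite. For general $Q$, and for every very stable $Q$, we obtain the full conclusion of the conjecture in this range (Corollary \ref{cor:general}).

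The bound on $p$ is large, but for Problem \ref{pb2} it has to be. For every odd prime $p$ we construct a stable bundle $Q$ of rank $q=O(\log^3p)$, on a curve of genus at most $q^2$, for which $\HM$ is not finite (Theorem \ref{th:lower}). So no polynomial in $r$ and $g$ can replace our bound, and the properness used for $q=1$ is false in the range of the conjecture. We do not decide whether $\Omega(Q)$ is nevertheless finite for all stable $Q$ in that range.

The closest earlier results concern complex curves. Simpson \cite[Question 7.4]{Si} asked whether the connections with a given stable associated graded Higgs bundle form a closed subset of the de Rham moduli space. This was proved by Dimakis and Schulz \cite{DS} in rank two and by Hu \cite{Hu} in all ranks. For stable $Q$, Problem \ref{pb2} is the analogue in characteristic $p$ of this question for $\Op(Q)$. Reduction modulo $p$ of Hu's theorem can only apply to stable $Q$ and to primes beyond an unspecified bound. We do not use it, and our examples show that the closedness statement fails in characteristic $p$ (Remark \ref{rem:simpson}).

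Like \cite{JP15}, we use the valuative criterion. To a degenerating family of opers we attach a vector bundle $T$ on $X$. Stability of $Q$ forces $\deg(T)>0$, while a truncation of the connection shows that $p$ divides $\deg(T)$. B\'ezout's theorem then provides a family with $\deg(T)<p$.

\section{Preliminaries on opers and jet bundles}

We keep the notation of the introduction. This section recalls the dictionary between opers and differential operators; see \cite[\S2]{BD} for $q=1$ and \cite{BSY} for higher rank.

For $0\leq m<p$ let $J^m$ be the bundle of $m$-jets of sections of $Q$. Thus $J^{p-1}=F^*F_*Q$, and the $J^m$ are its quotients by the terms of the canonical filtration. The graded pieces of $J^m$ are the bundles $Q\otimes\omega^i$ for $0\leq i\leq m$, and
\begin{equation}\label{eq:slopes}
\mu(Q\otimes\omega^i)=(2i-\ell+1)(g-1).
\end{equation}
We put $J=J^{\ell-1}$, a bundle of rank $r$ and degree $0$, and filter it by $J_0=J$ and $J_i=\ker(J\to J^{i-1})$. By definition, a point $E$ of $\Quot^{r,0}(F_*Q)$ belongs to $\Omega(Q)$ if $F^*E\to J$ is injective or, equivalently, an isomorphism.

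Choose a local coordinate $x$ and a local frame of $Q$, and write $\partial=d/dx$. The $m$-jet of a section $s$ is then $(s,\partial s,\dots,\partial^ms)$. Let $(V,\nabla)$ be a bundle with connection and $f:V\to Q$ a linear map. Locally $f$ is a column $y_0$ of $q$ linear forms on $V$. Define $y_{j+1}=\nabla_\partial y_j$, that is,
\begin{equation}\label{eq:yj}
y_{j+1}(v)=\partial(y_j(v))-y_j(\nabla_\partial v).
\end{equation}
Under changes of coordinate and frame, the $y_j$ transform like the derivatives of a section of $Q$. Hence $(y_0,\dots,y_m)$ is a global map $V\to J^m$, called the \emph{prolongation} of $f$. It sends a horizontal section $v$ to the jet of $f(v)$.

\begin{lemma}\label{le:stab}
Let $W$ be a $k(X)$-vector space of dimension $n$ with a connection, let $W_0$ be a subspace, and put $W_{m+1}=W_m+\nabla_\partial W_m$. Then $W_m=W_{n-1}$ for all $m\geq n-1$. In particular, if $E\subset F_*Q$ has rank $n\leq p$, then $F^*E\to J^{n-1}$ is injective.
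\end{lemma}

\begin{proof}
The sequence is constant as soon as two consecutive terms agree, and it is zero if $W_0=0$. This gives the first assertion. The injection $F^*E\to J^{p-1}$ is the prolongation of $F^*E\to Q$. So the components of the $y_j$ span the generic fibre of $(F^*E)^*$, and those with $j\leq n-1$ suffice.
\end{proof}

Let $\Op(Q)$ be the space of linear maps $P:J^\ell\to Q\otimes\omega^\ell$ which are the identity on $Q\otimes\omega^\ell$. These are the differential operators of local form
\[
P=\partial^\ell+a_1\partial^{\ell-1}+\dots+a_\ell ,
\]
where the $a_i$ are $q\times q$ matrices. The inclusion $J\simeq\ker P\subset J^\ell\subset J^1(J)$ defines a connection $\nabla_P$ on $J$, whose horizontal sections are the jets of solutions of $P$. For the projection $J\to Q$, the forms $y_0,\dots,y_{\ell-1}$ are the coordinates on $J$, and $y_\ell=-\sum a_iy_{\ell-i}$. The connection sends $J_i$ into $J_{i-1}\otimes\omega$ and induces $-\mathrm{id}$ on graded pieces, so $(J,\nabla_P,J_\bullet)$ is an oper of type $q$. Conversely, for an oper $V$ of rank $r$ with first quotient $Q$, the prolongation $V\to J$ is an isomorphism, and the image of $V\to J^\ell$ is the kernel of a unique $P\in\Op(Q)$.

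\begin{lemma}\label{le:omega}
The scheme $\Omega(Q)$ is the closed subscheme of $\Op(Q)$ on which the $p$-curvature of $\nabla_P$ vanishes.
\end{lemma}

\begin{proof}
If the $p$-curvature vanishes, then by Cartier's theorem \cite[Theorem 5.1]{Ka} the sheaf $E\subset F_*Q$ of solutions of $P$ satisfies $F^*E\simeq J$. Conversely, $E\in\Omega(Q)$ gives a splitting $J\simeq F^*E\to J^\ell$, hence an operator $P$ which kills $E$, and $\nabla_P$ is the canonical connection of $F^*E$. These constructions are mutually inverse and apply to families.
\end{proof}

Fix a line bundle $L$ of degree $-(\ell-1)(g-1)$ and write $Q=L\otimes S$, so that $\deg(S)=0$. The scheme $\Quot^{\ell,0}(F_*L)$ is non-empty \cite[Proposition 2.3.2]{JP15}. We fix a point $E_0$ of it, which lies in $\Omega(L)$ by Lemma \ref{le:stab}. For a connection $D$ on $S$, the tensor product $F^*E_0\otimes(S,D)$ is an oper with first quotient $Q$. Let $P_D\in\Op(Q)$ be its operator.

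\begin{lemma}\label{le:tensor}
The map $D\mapsto P_D$ is a closed embedding of the space of connections on $S$ into $\Op(Q)$. It sends connections with zero $p$-curvature to $\Omega(Q)$.
\end{lemma}

\begin{proof}
If $E_0$ has operator $\sum c_j\partial^{\ell-j}$ and $D_\partial=\partial+A$, then $P_D=\sum c_j(\partial+A)^{\ell-j}$. So $a_1=c_1+\ell A$, and $\ell$ is invertible in $k$. The second assertion holds because a tensor product of connections with zero $p$-curvature has zero $p$-curvature.
\end{proof}

\begin{lemma}\label{le:dim}
If $Q$ is semi-stable, then $\Op(Q)$ is empty or an affine space of dimension $r^2(g-1)+\dim\End(Q)\leq r^2(g-1)+q^2$. If $Q$ is stable, it is non-empty.
\end{lemma}

\begin{proof}
If non-empty, $\Op(Q)$ is an affine space over $H^0(J^*\otimes Q\otimes\omega^\ell)$. The graded pieces of this bundle are $\sEnd(Q)\otimes\omega^i$ for $1\leq i\leq\ell$. Their $H^1$ vanishes for $i\geq2$ by semi-stability, and Riemann--Roch gives the dimension. If $S$ is stable, the trace identifies $H^1(\sEnd(S)\otimes\omega)$ with $k$ and sends the Atiyah class to $\pm\deg(S)=0$. So $S$ has a connection, and Lemma \ref{le:tensor} applies.
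\end{proof}

The coefficients of the characteristic polynomial of the $p$-curvature descend to $X_1$ \cite{LP}. They define the \emph{Hitchin--Mochizuki morphism}
\[
\HM:\Op(Q)\longrightarrow\bigoplus_{j=1}^rH^0(X_1,\omega_{X_1}^j).
\]
Its target has dimension $r^2(g-1)+1$. Its fibre over $0$ parameterizes the nilpotent opers and contains $\Omega(Q)$.

\section{Degenerations of opers of type $q$}\label{s:deg}

In this section $Q$ is semi-stable and $p>r$. We put $c=2r(g-1)$. By \eqref{eq:slopes},
\begin{equation}\label{eq:c}
\text{every non-zero subsheaf of $J^{r-1}$ has slope less than $c$.}
\end{equation}

Let $R=k[[t]]$ and $K=k((t))$; subscripts denote base change. We also regard sheaves on $X_R$ as sheaves of $\cO_X\otimes_kR$-modules on $X$. Let $\cO$ be the local ring of $X_R$ at the generic point of the closed fibre. It is a discrete valuation ring with uniformizer $t$ and residue field $k(X)$. We fix a coordinate and a frame of $Q$ at the generic point of $X$.

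We call $P\in\Op(Q)(K)$ \emph{bounded} if the generic fibre of $J_K$ contains an $\cO$-lattice stable under $\nabla=\nabla_P$. Let $\Lambda_m$ be the $\cO$-module spanned by the components of $y_0,\dots,y_m$. In particular $\Lambda_{\ell-1}$ is the lattice dual to $J\otimes\cO$. The next lemma is a form of the saturation procedure of G\'erard and Levelt \cite{GL}.

\begin{lemma}\label{le:bounded}
The operator $P$ is bounded if and only if $\Lambda_r=\Lambda_{r-1}$. This holds if $\HM(P)$ is an $R$-point.
\end{lemma}

\begin{proof}
If $\Lambda_r=\Lambda_{r-1}$, then this lattice and its dual are stable under $\nabla_\partial$. If $P$ is bounded, then $\Lambda=\bigcup\Lambda_m$ is contained in a stable lattice, so it is a lattice. Lemma \ref{le:stab} applied to $\Lambda/t\Lambda$ and Nakayama's lemma give $\Lambda=\Lambda_{r-1}$.

Suppose that $\HM(P)$ is an $R$-point. Then the linear operator $\nabla_\partial^p$ satisfies a monic equation of degree $r$ over $\cO$. Hence all the $y_j$ have their components in $\Lambda_{pr-1}$, which is therefore a stable lattice.
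\end{proof}

Let $P$ be bounded and put $\Lambda=\Lambda_{r-1}$. Let $V\subset J_R$ be the subsheaf of sections whose germ lies in the dual lattice $\Lambda^*$. It is stable under $\nabla$, and it contains $t^mJ_R$ for some $m$. We define
\[
T=J_R/V,\qquad \overline V=V/tV,\qquad \nu=\mathrm{length}(\Lambda/\Lambda_{\ell-1}).
\]
The coherent $\cO_X$-modules $T$ and $\overline V$ embed in $\Lambda_{\ell-1}^*/\Lambda^*$ and $\Lambda^*/t\Lambda^*$. So they are vector bundles on $X$, of ranks $\nu$ and $r$. The bundle $\overline V$ has a connection, and it has degree $0$ by flatness of $V$ over $R$. The prolongation $J_K\to J^r_K$ sends $V$ into $J^r_R$. Since $\Lambda=\Lambda_{r-1}$, the resulting composite
\begin{equation}\label{eq:emb}
\overline V\longrightarrow J^r\longrightarrow J^{r-1}
\end{equation}
is injective.

\begin{proposition}\label{pr:T}
Let $P$ be bounded.
\begin{enumerate}
\item The degree of $T$ is divisible by $p$.
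\item We have $0\leq\deg(T)\leq c\nu$.
\item We have $\deg(T)=0$ if and only if $(\overline V,\nabla)$ underlies an oper of type $q$ with semi-stable first quotient.
\item If $Q$ is stable and $\deg(T)=0$, then $P\in\Op(Q)(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf(1)} Let $\pi:K\to R$ be the $k$-linear map which deletes the negative powers of $t$. Since $J_K=J\otimes_kK$, it induces an $\cO_X$-linear projection $J_K\to J_R$. The composite
\[
J_R\xrightarrow{\ \nabla\ }J_K\otimes\omega\xrightarrow{\ \pi\ }J_R\otimes\omega
\]
need not be $R$-linear, but it is $k$-linear and satisfies the Leibniz rule for functions on $X$. On $V$ it agrees with $\nabla$, so it preserves $V$. It therefore induces a connection on the vector bundle $T$. The degree of a bundle with a connection is divisible by $p$.

{\bf(2)} Multiplication by $t^m$ embeds $T$ in $V/t^mV$, which is a successive extension of copies of $\overline V$. So \eqref{eq:c} and \eqref{eq:emb} give $\deg(T)\leq c\nu$.

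Put $V_i=V\cap(J_i)_R$ and write $V_i/V_{i+1}=Q_i\otimes\omega^i$ with $Q_i\subset Q_R$. As $V$ is stable under $\nabla$, we have
\[
t^mQ_R\subset Q_{\ell-1}\subset\dots\subset Q_1\subset Q_0\subset Q_R.
\]
Let $\nu_i$ be the rank of the $\cO_X$-module $T_i=Q_R/Q_i$, so that $\nu_0\leq\dots\leq\nu_{\ell-1}$. The bundle $T$ has a filtration with quotients $T_i\otimes\omega^i$, whence
\begin{equation}\label{eq:degT}
\deg(T)=\sum_{i=0}^{\ell-1}\bigl(\deg(T_i)-\nu_i\mu(Q)\bigr)+(g-1)\sum_{i=0}^{\ell-1}(2i-\ell+1)\nu_i .
\end{equation}
Each term of the first sum is non-negative, because $T_i$ is a quotient of $Q^{\oplus m}$. Pairing $i$ with $\ell-1-i$ shows that the second sum is non-negative, and that it vanishes only if all the $\nu_i$ are equal.

{\bf(3)} Suppose that $\deg(T)=0$. By \eqref{eq:degT} the $T_i$ all have rank $\nu_0$ and degree $\nu_0\mu(Q)$. So the surjections $T_i\to T_{i-1}$ are isomorphisms, and $Q_i=Q_0$ for all $i$. Thus the subsheaves $V_i/tV_i$ make $\overline V$ an oper with first quotient $Q_0/tQ_0$. The subsheaf $Q_0/t^{m+1}Q_R$ of $Q^{\oplus(m+1)}$ has slope $\mu(Q)$, so it is semi-stable. The cokernel $Q_0/tQ_0$ of its endomorphism $t$ is then semi-stable too.

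Conversely, suppose that $\overline V$ is an oper with semi-stable first quotient. The oper filtration is then the Harder--Narasimhan filtration, and its $i$-th term has the rank and degree of $J_i$. By flatness, so does the subsheaf $V_i/tV_i\subset\overline V$. A term of the Harder--Narasimhan filtration is the only subsheaf of its rank and degree, so the two filtrations coincide. Hence $Q_0/tQ_0$ is semi-stable of slope $\mu(Q)$, and the inclusions $Q_i\subset Q_{i-1}$ are isomorphisms modulo $t$. It follows that $Q_i=Q_0$ for all $i$. Finally $T_0$ embeds in $Q_0/t^mQ_0$, so $\deg(T_0)\leq\nu_0\mu(Q)$, and \eqref{eq:degT} gives $\deg(T)=0$.

{\bf(4)} As $Q$ is stable, the subsheaf $Q_0/t^{m+1}Q_R$ of slope $\mu(Q)$ equals $Q\otimes I$ for a subspace $I\subset R/t^{m+1}$. This subspace is stable under $t$, so $Q_0=t^eQ_R$ for some $e\geq0$. The components of $t^{-e}y_0$ then lie in $\Lambda$. Applying $\nabla_\partial$ repeatedly, we get $t^{-e}\Lambda\subset\Lambda$, so $e=0$. Thus $T=0$ and $\Lambda=\Lambda_{\ell-1}$. In particular $y_\ell$ is integral, which means that $P$ has no pole in $t$.
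\end{proof}

\section{An effective finiteness theorem}

We keep the hypotheses of Section \ref{s:deg}, assume that $\Op(Q)$ is non-empty, and put
\[
d=r(r-1),\qquad n=r^2(g-1)+q^2.
\]
Write $y_j=M_j\cdot(y_0,\dots,y_{\ell-1})$, where $M_j$ is a $q\times r$ matrix with entries in $k(X)\otimes k[\Op(Q)]$. Then $M_{j+1}=\partial M_j+M_jC_P$, where $C_P$ is the block companion matrix of $P$. So the entries of $M_j$ are polynomials on $\Op(Q)$ of degree at most $\max(0,j-\ell+1)$.

Consider the $r\times r$ minors of the matrix with block rows $M_0,\dots,M_r$, and expand them in a $k$-basis of $k(X)$ containing $1$. The non-zero coefficients are polynomials $u_0=1,u_1,\dots,u_N$ on $\Op(Q)$ of degree at most $d$. Up to sign, the entries of the $a_i$ occur among the minors. Hence $(u_0:\dots:u_N)$ is a closed embedding of $\Op(Q)$ into the chart $\{u_0\neq0\}$ of $\mathbb P^N$. Let $Y$ be the closure of its image. By Lemma \ref{le:dim} and B\'ezout's theorem, $\deg(Y)\leq d^n$. Every $P\in\Op(Q)(K)$ has a limit $\lim P\in Y(k)$.

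\begin{lemma}\label{le:short}
Let $P$ be bounded. There is a bounded $P'\in\Op(Q)(K)$ such that $\nu'\leq d^n$, and such that the subsheaves $\overline V$ and $\overline V{}'$ of $J^r$ have the same generic fibre. Here primes denote the objects attached to $P'$.
\end{lemma}

\begin{proof}
The length of $\Lambda_m/\Lambda_{\ell-1}$ is the largest order of pole of an $r\times r$ minor formed from $M_0,\dots,M_m$. The order of pole of a minor is the largest order of pole of its coefficients $u_i(P)$. So $\Lambda_r=\Lambda_{r-1}$ if and only if $\lim P$ has a non-zero coordinate coming from a minor which does not involve $M_r$. By Lemma \ref{le:bounded}, boundedness depends only on $\lim P$.

For bounded $P$, the integer $\nu$ is the largest order of pole of the $u_i(P)$. The Pl\"ucker coordinates of the generic fibre of $\overline V\subset J^r$ are obtained by multiplying the minors by $t^\nu$ and reducing modulo $t$. So this generic fibre also depends only on $\lim P$.

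It remains to find $P'$ with limit $y=\lim P$ and with $\nu'\leq d^n$. If $y\in\Op(Q)$, take $P'$ constant. Otherwise cut $Y$ by $\dim(Y)-1$ general hyperplanes through $y$. The intersection meets $\{u_0=0\}$ in a finite set. Hence an irreducible component through $y$ is a curve, of degree at most $\deg(Y)$, which is not contained in $\{u_0=0\}$. A branch of this curve at $y$ defines $P'$. The integer $\nu'$ is the intersection multiplicity of the branch with $\{u_0=0\}$, so it is at most $d^n$.
\end{proof}

\begin{proposition}\label{pr:zero}
If $p>r^{2r^2g}$, then $\deg(T)=0$ for every bounded $P$.
\end{proposition}

\begin{proof}
We have $(r/(r-1))^n\geq n/(r-1)\geq r(g-1)$ and $n\leq r^2g-3$. Therefore
\begin{equation}\label{eq:num}
rc\leq cd^n\leq2r^{2n}<p .
\end{equation}
Take $P'$ as in Lemma \ref{le:short}. By Proposition \ref{pr:T}(1),(2) and \eqref{eq:num}, we have $\deg(T')=0$. So $\overline V{}'$ is an oper with semi-stable first quotient.

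On the common generic fibre of $\overline V$ and $\overline V{}'$, both connections satisfy \eqref{eq:yj} for $j\leq r-1$. They agree because \eqref{eq:emb} is injective. Hence the bundle $\overline V+\overline V{}'$ has a connection, and its degree is a non-negative multiple of $p$. This bundle embeds in $J^{r-1}$, so its degree is less than $rc<p$. The degree is therefore $0$, and $\overline V=\overline V{}'$. We conclude by Proposition \ref{pr:T}(3).
\end{proof}

We can now prove the main result. Let $\cM(r)$ be the moduli space of semi-stable bundles of rank $r$ and degree $0$ on $X_1$.

\begin{theorem}\label{th:main}
Let $Q$ be a semi-stable bundle of rank $q$ and degree $-q(\ell-1)(g-1)$, with $\ell\geq2$. Put $r=\ell q$ and assume that $p>r^{2r^2g}$.
\begin{enumerate}
\item If $Q$ is stable, then $\HM$ is finite, flat and surjective. In particular the nilpotent opers with first quotient $Q$ form a non-empty finite scheme, and $\Omega(Q)$ is finite.
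\item In general, every $E\in\Omega(Q)$ is semi-stable, and $\Omega(Q)\to\cM(r)$ has finite image.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)} Let $P\in\Op(Q)(K)$ be such that $\HM(P)$ is an $R$-point. Then $P$ is bounded by Lemma \ref{le:bounded}, and $P\in\Op(Q)(R)$ by Propositions \ref{pr:zero} and \ref{pr:T}(4). So $\HM$ is proper. By Lemma \ref{le:dim} it is a morphism between affine spaces of the same dimension. It is therefore finite, flat and surjective.

{\bf(2)} Let $C$ be a smooth connected projective curve with a morphism to $\Quot^{r,0}(F_*Q)$ whose image meets $\Omega(Q)$. Let $\cE$ be the corresponding vector bundle on $X_1\times C$. It suffices to show that the bundles $\cE_z$, for $z\in C$, are semi-stable and S-equivalent.

Put $\cV=(F\times\mathrm{id})^*\cE$. The map $\cV\to J\boxtimes\cO_C$ is an isomorphism outside finitely many fibres. Let $z\in C$ and identify $\widehat{\cO}_{C,z}$ with $R$. We obtain $P\in\Op(Q)(K)$, and $\cV_R\subset J_R$ is stable under $\nabla_P$, so $P$ is bounded. The lattice dual to $\cV_R$ contains the components of all the $y_j$. They generate it modulo $t$, since $F^*\cE_z\to J^{p-1}$ is injective. So this lattice is $\Lambda$. As $\cV_R$ is locally free, it follows that $\cV_R=V$.

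In particular $F^*\cE_z=\overline V$. For a subsheaf $E'\subset\cE_z$ we get $p\deg(E')<rc<p$ from \eqref{eq:c} and \eqref{eq:emb}. Thus $\cE_z$ is semi-stable.

The cokernel of $\cV\to J\boxtimes\cO_C$ is the direct sum of the sheaves $T$ attached to the points $z$. The fibres have trivial normal bundle, so $\mathrm{ch}_2$ of this cokernel is the sum of the integers $\deg(T)$. This is zero by Proposition \ref{pr:zero}. Hence $p\,\mathrm{ch}_2(\cE)=\mathrm{ch}_2(\cV)=0$.

Let $\theta$ be a line bundle of degree $g-1$ on $X_1$. By Grothendieck--Riemann--Roch, the determinant of cohomology of $\cE\otimes\theta$ has degree $\mathrm{ch}_2(\cE)=0$ on $C$. Its inverse is the pull-back of the theta line bundle of $\cM(r)$, which is ample (\cite{Fa}, \cite[Section 8.1]{HL}). So $C\to\cM(r)$ is constant.
\end{proof}

\begin{remark}
Take $\ell=2$ in Lemma \ref{le:tensor}. We find that, for $p>(2q)^{8q^2g}$, a stable bundle of rank $q$ and degree $0$ is the Frobenius pull-back of only finitely many bundles.
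\end{remark}

We turn to non-emptiness. Following Laumon \cite{La}, a bundle is \emph{very stable} if it has no non-zero nilpotent Higgs field. Such a bundle is stable.

\begin{corollary}\label{cor:general}
Let $Q$ be a general stable bundle, or any very stable bundle. Then $\Omega(Q)$ is non-empty for all $p>\ell$. It is non-empty of dimension $0$ for $p>r^{2r^2g}$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:main} and Lemma \ref{le:tensor}, it is enough to find a connection with zero $p$-curvature on $S$. Frobenius pull-back is a dominant rational map between the moduli spaces of semi-stable bundles of rank $q$ and degree $0$ (\cite[Theorem A.6]{Os}, \cite[Theorem 1.1]{CS}). This settles the case of a general $S$.

Let $S$ be very stable. By dominance, there are a bundle $\cS$ on $X_R$ with closed fibre $S$ and a connection $D$ with zero $p$-curvature on $\cS_K$. The Atiyah class of $\cS$ vanishes as in Lemma \ref{le:dim}, so $\cS$ has a connection $D_0$ over $R$. Suppose that $D=D_0+t^{-m}\varphi$ with $m>0$ and with $\varphi$ regular and non-zero modulo $t$. Multiplying the $p$-curvature of $D$ by $t^{mp}$ gives $\varphi^p\equiv0$ modulo $t$, a contradiction. So $D$ is defined over $R$ and can be restricted to $S$.
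\end{proof}

\section{The scheme $\Omega(Q)$ can be infinite when $q\geq2$}

In this section we only assume $p>\ell$. Let $B=F_*\cO_X/\cO_{X_1}\subset F_*\omega$ be the bundle of locally exact differentials, of rank $p-1$ and slope $g-1$. For a line bundle $N$ on $X_1$, the kernel of $F^*:H^1(N)\to H^1(F^*N)$ is a quotient of $H^0(B\otimes N)$. By Raynaud \cite[Th\'eor\`eme 4.1.1]{Ra},
\[
\Theta=\{N\in\mathrm{Pic}^0(X_1): H^0(B\otimes N)\neq0\}
\]
is the support of an ample divisor. The use of sections of $B\otimes N$ below goes back to Tango \cite{Ta}. Families of bundles with constant Frobenius pull-back also appear in \cite{Pa}.

\begin{lemma}\label{le:line}
Let $S'$ be a bundle of degree $0$ on $X_1$, with a line subbundle $M$ and a quotient line bundle $M'$ such that $M\to M'$ is zero. If $H^0(B\otimes M\otimes M'^{-1})\neq0$, then $\Omega(L\otimes F^*S')$ contains an affine line.
\end{lemma}

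\begin{proof}
Let $D$ denote the canonical connections. A non-zero section gives a non-zero map $\beta:F^*M'\to F^*M\otimes\omega$, which is locally of the form $D(f)$ with $f:F^*M'\to F^*M$. Regard $f$ and $\beta$ as maps defined on $F^*S'$. Then $f^2=0$ and $f\beta=0$, so for $\lambda\in k$
\[
D+\lambda\beta=(1+\lambda f)^{-1}\circ D\circ(1+\lambda f).
\]
Hence all the connections $D+\lambda\beta$ have zero $p$-curvature. Now apply Lemma \ref{le:tensor}.
\end{proof}

\begin{theorem}\label{th:counter}
Let $X$ be any curve of genus $g\geq2$ and let $2\leq\ell<p$. There is a semi-stable bundle $Q$ with $\dim\Omega(Q)\geq1$ of each of the following kinds.
\begin{enumerate}
\item For every $q\geq2$, a direct sum of $q$ distinct line bundles.
\item For every $q\geq3$, a simple bundle of rank $q$.
\item If $g\geq3p$, a stable bundle of rank $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)} We have $\dim\Theta=g-1\geq1$, and $F^*$ has finite kernel on $\mathrm{Pic}^0(X_1)$. So there is $M_1\in\Theta$ with $F^*M_1$ non-trivial. Put $M_q=\cO_{X_1}$ and choose general line bundles $M_2,\dots,M_{q-1}$ of degree $0$. The $F^*M_i$ are distinct, and Lemma \ref{le:line} applies to $S'=\bigoplus M_i$.

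{\bf(2)} With the same choices, $M_i\otimes M_{i+1}^{-1}\notin\Theta$ for all $i$, since $q\geq3$. So $F^*$ is injective on the non-zero spaces $H^1(M_i\otimes M_{i+1}^{-1})$. Choose $S'$ with a complete flag whose quotients are $M_1,\dots,M_q$, such that no extension of two consecutive quotients splits. This is possible because $\mathrm{Ext}^2$ vanishes on a curve. Lemma \ref{le:line} applies to $S'$.

The consecutive extensions in $F^*S'$ do not split either, and the $F^*M_i$ are distinct. Hence an endomorphism of $F^*S'$ preserves the flag and acts by a single scalar on its quotients. A nilpotent endomorphism is zero, because its kernel and image have no Jordan--H\"older factor in common. So $F^*S'$ is simple.

{\bf(3)} By Hirschowitz's bound \cite[Theorem 2.3.1]{JP15}, $B$ has a line subbundle of degree at least $g/(p-1)-1\geq2$. So $h^0(B\otimes N)$ is positive for some $N$ of degree $-2$. By Raynaud's theorem it is zero for another. One can pass from the first to the second by steps $N\mapsto N(x-y)$, each of which changes $h^0$ by at most $p-1$. Thus there is a line bundle $M$ of degree $-1$ with $1\leq h^0(B\otimes M^2)\leq p-1$.

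Put $A=F^*M$, of degree $-p$. The image of $H^1(M^2)\to H^1(A^2)$ has dimension at least $g+1-(p-1)>2p$. If an extension of $A^{-1}$ by $A$ is not stable, its class vanishes in $H^1(A^2(\Delta))$ for some effective divisor $\Delta$ of degree $p$. Such classes form a set of dimension at most $2p$. So $F^*S'$ is stable for some extension $S'$ of $M^{-1}$ by $M$, and Lemma \ref{le:line} applies.
\end{proof}

\begin{remark}
Parts (1) and (2) disprove \cite[Conjecture 7.6]{JP20}. If $Q=\bigoplus L_i$, every $E\in\Omega(Q)$ has non-zero projection to each $F_*L_i$, so part (1) also contradicts \cite[Theorem 3.5]{JP20}. The step that fails in its proof is the claim that all the sheaves $E\cap F_*L_i$ are non-zero. Part (3) shows that, even for stable $Q$, finiteness of $\Omega(Q)$ requires a bound on $p$ which grows with $g$.
\end{remark}

\section{No polynomial bound makes $\HM$ finite}

\begin{theorem}\label{th:lower}
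For every odd prime $p$ there are a curve $X$ of genus $g$ over $k$ and a stable bundle $S$ on $X$ of rank $q$ and degree $0$, with
\[
q\leq2(2\log_2p+1)^3,\qquad 2\leq g\leq q^2,
\]
such that, for every $\ell$ with $2\leq\ell<p$, the morphism $\HM$ on $\Op(L\otimes S)$ is not finite.
\end{theorem}

For $\ell=2$ and large $p$, these examples satisfy $p>r(r-1)(r-2)(g-1)$, and indeed $p$ exceeds any given polynomial in $r$ and $g$.

We shall arrange that $S$ has a subbundle whose deformation space is $\mathrm{Spec}\,k[t]/(t^p)$. This scheme can be cut out by $O(\log p)$ quadrics. We encode them in a quiver representation by the Veronese construction which Reineke \cite{Re} uses for quiver Grassmannians. We begin with this linear algebra.

The binary expansion of $p$ gives integers $0=a_0<1=a_1<\dots<a_s=p$, with $3\leq s\leq2\log_2p+1$, such that each $a_i$ with $i\geq2$ is a sum $a_{i'}+a_{i''}$ with $1\leq i',i''<i$. Let $U=k^s$, with basis $e_0,\dots,e_{s-1}$. Let $Z\subset U\otimes U$ be the space of symmetric matrices $(z_{ij})$ such that
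\[
z_{0i}=z_{i'i''}\quad(2\leq i\leq s-1),\qquad z_{s's''}=0 .
\]
Choose $\kappa$ with $s^3+s<\kappa\leq s^3+3s$ such that $b=\dim Z+\kappa$ is divisible by $s$ and $b/s\not\equiv1\pmod p$. Choose $w_1,\dots,w_\kappa\in U$ such that any $s$ of the vectors $e_0,w_1,\dots,w_\kappa$ are independent. Put
\[
H=U\oplus\bigoplus_{j=1}^\kappa kh_j,\qquad U'=Z\oplus\bigoplus_{j=1}^\kappa k\,(h_j\otimes w_j)\subset H\otimes U .
\]
Thus $\dim U'=b$. For a subspace $U_0\subset U$ of dimension $e$ with $0<e<s$, we have
\begin{equation}\label{eq:king}
\dim\bigl(U'\cap(H\otimes U_0)\bigr)\leq s^2+e<be/s .
\end{equation}

By a \emph{module} we mean a linear map $W'\to H\otimes W$, that is, a representation of a Kronecker quiver. Let $\rho$ be the module $U'\hookrightarrow H\otimes U$. Let $\fl\subset\rho$ be the submodule spanned by $e_0\otimes e_0\in U'$ and $e_0\in U$, and put $\fm=\rho/\fl$.

\begin{lemma}\label{le:module}
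The modules $\rho$, $\fl$ and $\fm$ have only scalar endomorphisms, and $\Hom(\fm,\fl)=0$. The deformations of $\fl$ as a submodule of $\rho$ are represented by $k[t]/(t^p)$. In particular $\dim\Hom(\fl,\fm)=1$. Modulo $t^2$, the universal submodule $\fl_t$ is a non-trivial deformation of the module $\fl$.
\end{lemma}

\begin{proof}
The assertion on $\End(\fl)$ is clear. The maps $\rho$ and $\fm$ are injective, so their endomorphisms are determined by endomorphisms of $U$ and of $U/ke_0$. These have every $w_j$ as an eigenvector, so they are scalar. A non-zero map $\fm\to\fl$ would give a non-zero nilpotent endomorphism of $\rho$.

Over a local Artin algebra, a deformation of $\fl$ in $\rho$ is spanned by vectors $u=(1,u_1,\dots,u_{s-1})$ and $v\otimes u$, where $u$ and $v$ reduce to $e_0$ and $v\otimes u$ lies in $U'$. The $h_j$-components of $v$ vanish, since $u$ and $w_j$ are part of a basis. By symmetry we may then take $v=u$. The equations of $Z$ say exactly that $u_i=u_1^{a_i}$ and $u_1^p=0$. We put $t=u_1$. The module $\fl_t$ is given by the vector $v=(1,t,\dots)$ in $H$, whose line is not constant modulo $t^2$.
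\end{proof}

Choose bases of $U_R$ and $U'_R$ whose first vectors lift the generators of $\fl_t$, and then multiply all the other basis vectors by $t^p$. The matrix of $\rho$ changes as follows:
\[
\begin{pmatrix}\alpha&\varepsilon\\ t^p\gamma&\eta\end{pmatrix}
\quad\longmapsto\quad
\tilde\rho=\begin{pmatrix}\alpha&t^p\varepsilon\\ \gamma&\eta\end{pmatrix}.
\]
So $\tilde\rho=G^{-1}\rho\,G'$, where $G$ and $G'$ are matrices over $R$ whose determinants are units times powers of $t^p$. The reduction $\bar\rho$ of $\tilde\rho$ modulo $t$ is an extension
\[
0\longrightarrow\fm\longrightarrow\bar\rho\longrightarrow\fl\longrightarrow0 .
\]
Its class, given by $\gamma(0)$, is the obstruction to lifting the submodule $\fl_t$ modulo $t^{p+1}$. By Lemma \ref{le:module} this class is non-zero, and $\End(\bar\rho)=k\oplus\Hom(\fl,\fm)$ has dimension $2$.

On $\fg=\End(U)\oplus\End(U')$ consider the linear form
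\[
\tau(f,f')=\tr(f')-(b/s)\,\tr(f).
\]

\begin{lemma}\label{le:trace}
For every $m\geq1$, the form $\tau$ vanishes on all endomorphisms of the module $\tilde\rho$ over $R/t^m$.
\end{lemma}

\begin{proof}
Put $\delta(f,f')=f\tilde\rho-\tilde\rho f'$ and
\[
\Gamma=\{\zeta\in\fg_K:\ \delta\zeta\text{ has entries in }R\}\big/(\fg_R+K\cdot\mathrm{id}).
\]
The kernel of $\delta$ over $K$ is $K\cdot\mathrm{id}$, and its kernel modulo $t$ has dimension $2$. By the theory of elementary divisors, $\Gamma$ is a cyclic $R$-module. Let a dot denote $d/dt$ and put $\xi=(G^{-1}\dot G,\,G'^{-1}\dot G')$. Then $\delta\xi=-d\tilde\rho/dt$, so $\xi$ defines an element of $\Gamma$.

We claim that $\xi$ generates $\Gamma$. If not, its class lies in $t\Gamma$, so $d\tilde\rho/dt\equiv\delta\zeta$ modulo $t$ for some $\zeta\in\fg_R$. Then $\tilde\rho$ modulo $t^2$ is a trivial deformation of $\bar\rho$. It has $\fl_t/t^2\fl_t$ as a quotient, so $\bar\rho\to\fl$ lifts to a map $\bar\rho\to\fl_t/t^2\fl_t$ of modules over $k$. This map kills $\fm$, because $\Hom(\fm,\fl)=0$. It therefore splits $\fl_t/t^2\fl_t\to\fl$, contrary to Lemma \ref{le:module}. This proves the claim.

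Now $\tau(\mathrm{id})=0$. Moreover $\tau(\xi)$ is a combination of the logarithmic derivatives of $\det G$ and $\det G'$. These lie in $R$, since $t^p$ has derivative zero. So $\tau(\zeta)\in R$ whenever $\delta\zeta$ has entries in $R$. Apply this to $t^{-m}$ times a lift of the given endomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $X$ be a smooth plane curve of degree $b+2$. It has genus $g=b(b+1)/2$ and gonality $b+1$. Choose line bundles $A$ and $A'$ of degrees $-b/s$ and $1$ with $\Hom(A,A')=0$, which is possible since $1+b/s<g$. The classes in $H^1(A\otimes A'^{-1})$ which vanish in $H^1(A\otimes A'^{-1}(\Delta))$ for some effective $\Delta$ of degree at most $b$ form a cone of dimension at most $2b$. As $h^1(A\otimes A'^{-1})\geq g\geq2b+\dim H$, we can embed $H$ in $H^1(A\otimes A'^{-1})$ so that it meets this cone only in $0$.

A module $W'\to H\otimes W$ now defines an extension of $A'\otimes W'$ by $A\otimes W$. Since $\Hom(A,A')=\Hom(A',A)=0$, the maps between the resulting bundles are the maps of modules. The same holds over $R$ and over $R/t^m$. Let
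\[
0\longrightarrow A\otimes U\longrightarrow S\longrightarrow A'\otimes U'\longrightarrow0
\]
be the extension defined by $\rho$. It has degree $0$ and rank $q=s+b\leq2s^3$, and $g\leq q^2$.

\smallskip
\emph{The bundle $S$ is stable.} Let $S_1\subset S$ be a non-zero subbundle of degree at least $0$. Let $A_1=S_1\cap(A\otimes U)$, and let $A_1'$ be the image of $S_1$ in $A'\otimes U'$. Then $\deg(A_1)\leq0$ and $\deg(A_1')\leq b$, so $\deg(A_1)\geq-b$ and $\deg(A'_1)\geq0$. By the value of the gonality, a non-constant subbundle of a trivial bundle has degree less than $-b$. Hence $A_1=A\otimes U_0$, and the saturation of $A_1'$ is $A'\otimes U_0'$, for subspaces $U_0\subset U$ and $U_0'\subset U'$.

The colength of $A_1'$ in its saturation is at most $b$. So $A_1'$ contains $A'(-\Delta)\otimes U_0'$ for some effective $\Delta$ of degree at most $b$, and this sheaf lifts to $S/A_1$. By the choice of $H$, we get $U_0'\subset H\otimes U_0$. In particular $U_0\neq0$. Since
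\[
0\leq\deg(S_1)\leq\dim U_0'-(b/s)\dim U_0,
\]
the inequality \eqref{eq:king} forces $U_0=U$, and then $U_0'=U'$. So $S_1=S$.

\smallskip
\emph{A connection on a degeneration of $S$.} Let $\cS\subset S_R$ be the bundle on $X_R$ defined by $\tilde\rho$, so that $\cS_K=S_K$. We show that its relative Atiyah class in $H^1(X_R,\sEnd(\cS)\otimes\omega)$ vanishes, by the method of \cite{At}. By Serre duality over $R/t^m$ and Krull's intersection theorem, it suffices to show that the class pairs to zero with every endomorphism of $\cS/t^m\cS$, for all $m$.

Such an endomorphism is given by an endomorphism $(f,f')$ of $\tilde\rho$ over $R/t^m$. Compute the Atiyah class with local connections which preserve $A\otimes U$, and which come from connections on $A$ and $A'$ on the graded pieces. Up to sign, the pairing is then
\[
\deg(A)\,\tr(f)+\deg(A')\,\tr(f')=\tau(f,f').
\]
This is zero by Lemma \ref{le:trace}. So $\cS$ has a connection $D$ over $R$, which we view as a connection on $S_K$.

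\smallskip
\emph{Conclusion.} Suppose that $D$ preserves $S_R$. Then the image of $\cS/t\cS\to S$ inherits a connection. This image is the bundle defined by $\fl$, and its degree $1-b/s$ is not divisible by $p$, a contradiction. By Lemma \ref{le:tensor}, $P_D$ is therefore a $K$-point of $\Op(L\otimes S)$ which is not an $R$-point. But $\HM(P_D)$ is an $R$-point, because $\nabla_{P_D}$ extends to the bundle $F^*E_0\otimes\cS$ over $R$. So $\HM$ is not proper.
\end{proof}

\begin{remark}\label{rem:simpson}
Suppose that $p>b$, which holds for large $p$. A $D$-invariant subbundle of $\cS/t\cS$ has degree at most $b$ and divisible by $p$, so $(\cS/t\cS,D)$ is a semi-stable connection. It is a limit of connections on the stable bundle $S$, but its underlying bundle is not simple. So the connections on $S$ do not form a closed subset of the de Rham moduli space, in contrast with the theorem of \cite{Hu} over $\mathbb C$.
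\end{remark}

The following part of Problem \ref{pb1} is not settled here.

\begin{problem}
Let $Q$ be stable of rank $q\geq2$ and let $p>r(r-1)(r-2)(g-1)$. Is $\Omega(Q)$ finite and non-empty?
\end{problem}

We have proved finiteness for $p>r^{2r^2g}$, and non-emptiness for general and for very stable $Q$. The examples of Theorem \ref{th:counter}(3) lie outside this range of primes. Those of Theorem \ref{th:lower} lie inside it for large $p$, but we do not claim that their degenerating opers are dormant.

\end{document}
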